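\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pa}{\partial}

\begin{document}
\title{RAPIDLY ROTATING STARS BY SCHAUDER'S THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A steadily rotating gaseous star is described by the Euler-Poisson system.
Strauss and Wu proved that a non-rotating star belongs to a connected set of
rotating stars of the same mass, along which {\it either the supports or the
densities are unbounded}. We give a short, self-contained proof of their
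theorem. It uses no implicit function theorem, degree theory, spherical
harmonics or moving planes. We cut off the density by an obstacle, show by one
integral inequality that the resulting non-rotating solutions are radial, and
apply Schauder's fixed point theorem once. The argument works whether the
angular velocity or the angular momentum per unit mass is prescribed.
\end{abstract}

\maketitle

\section{Introduction}

A body of gas at rest under its own gravity is a ball. If it is spun about an
axis, with no matter added or removed, it deforms. One would like to follow its
equilibria from the ball to configurations that are far from spherical.

For slow rotation the problem was treated by Lichtenstein \cite{Lic} and Heilig
\cite{Hei}, and later by Jang and Makino \cite{JM1,JM2} and Strauss and Wu
\cite{SW1}. These works perturb a known star, and their central step is to
invert the linearized operator. Auchmuty and Beals \cite{AB} obtained fast
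rotation by minimizing an energy, a method that does not connect the solutions
to one another. Auchmuty \cite{Auc} constructed global branches inside a fixed
ball, but there the density need not vanish at the boundary.

A global connected set of physical solutions of fixed mass was first constructed
by Strauss and Wu \cite{SW2}. Their method is surveyed in \cite{Wu} and extended
to white dwarfs in \cite{SW3}. It combines the linear analysis of \cite{SW1}, a
global implicit function theorem based on the Leray-Schauder degree \cite{Rab},
and a symmetry theorem of Gidas, Ni and Nirenberg \cite{GNN}. In this paper we
prove the same theorem without these three ingredients.

Let $\rho\ge0$ be the density, $p(\rho)$ the pressure, and $\kappa\omega(r)$ the
angular velocity, where $r=r(x)=\sqrt{x_1^2+x_2^2}$ and $\kappa$ is a parameter.
With $t_+=\max(t,0)$, put
\begin{gather*}
h(\rho)=\int_0^\rho\frac{p'(s)}s\,ds,\qquad f(t)=h^{-1}(t_+),\\
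U_\rho=\frac1{|\cdot|}*\rho,\qquad j(x)=\int_0^{r(x)}s\,\omega^2(s)\,ds.
\end{gather*}
Following \cite{SW2}, we call $(\rho,\kappa,\alpha)$ a {\it solution} of mass
$M$ if $\rho$ is continuous, compactly supported, axisymmetric and even in
$x_3$, and
\begin{equation}\label{star}
\rho=f(U_\rho+\kappa^2j+\alpha)\ \text{ in all of }\real^3,\qquad
\int_{\real^3}\rho\,dx=M.
\end{equation}

Our method has three steps. First, we replace the unknown $\alpha$ by the value
$a$ of $u=U_\rho+\kappa^2j+\alpha$ at the origin, and we replace $f(u)$ by
$\min\{f(u),(R-|x|)_+\}$. For all $a$ and $\kappa$ this gives a compact map of a
convex set of densities into itself. Second, we admit only densities that are
nonincreasing in $|x_3|$. In this class a short computation shows that every
fixed point with $\kappa=0$ is radial, and so is determined by $a$. Third, if
the solutions connected to the non-rotating star stayed bounded, they would keep
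away from the obstacle for large $R$. We could then build a compact self-map of
a convex set with no fixed point, contrary to Schauder's theorem.

Several of these devices have precedents. The normalization at the origin is
that of \cite{JM2}. Cutting off the density and its support goes back to
\cite{AB}. Symmetry proofs that study an angular derivative in a half-domain are
familiar for semilinear elliptic equations; see Pacella \cite{Pac}. Connected
sets of fixed points of self-maps of convex sets were found by Browder
\cite{Bro}, and Solan and Solan \cite{SS} showed how to deduce his
finite-dimensional theorem from Brouwer's. Our third step adapts that kind of
argument to the mass constraint. The elementary bounds of
Lemma~\ref{lem:bounds} are a direct form of estimates in \cite{SW2}, and we
prove them in full.

\begin{theorem}[Strauss and Wu]\label{thm:main}
Let the pressure satisfy \eqref{p}, let the non-rotating star have mass $M$ and
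satisfy \eqref{M1}--\eqref{M2}, and let $\omega$ satisfy \eqref{omega}. Then
there is a set $\cK$ of solutions of mass $M$ such that
\begin{itemize}
\item $\cK$ is connected in $C_c(\real^3)\times\real\times\real$. It is
connected in $C_c^1(\real^3)\times\real\times\real$ whenever $j$ is $C^1$, in
particular if $\omega$ is continuous on $[0,\infty)$.
\item The non-rotating star belongs to $\cK$.
\item At least one of the two quantities
\begin{gather*}
\sup\{\rho(x)\mid x\in\real^3,\ (\rho,\kappa,\alpha)\in\cK\},\\
\sup\{|x|\mid \rho(x)>0,\ (\rho,\kappa,\alpha)\in\cK\}
\end{gather*}
is infinite.
\end{itemize}
\end{theorem}

This comprises Theorems 1.1 and 5.2 of \cite{SW2}, under the hypotheses made
there. The proviso on $j$ is implicit in the $C^1$ statement of \cite{SW2}:
inside a star $\kappa^2j=h(\rho)-U_\rho-\alpha$, so there a rotating density can
be $C^1$ only if $j$ is. Sections \ref{sec:radial}--\ref{sec:global} contain the
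proof. Section \ref{sec:mom} treats prescribed angular momentum, and Section
\ref{sec:compare} compares the two proofs.

Finally we recall why \eqref{star} describes a star. The steady Euler-Poisson
equations are
\[
\nabla\cdot(\rho v)=0,\qquad \rho(v\cdot\nabla)v+\nabla p=\rho\nabla U_\rho .
\]
Take $v=\kappa\omega(r)(-x_2,x_1,0)$ and an axisymmetric $\rho$. The first
equation is then automatic, and the second says that
$\nabla(h(\rho)-U_\rho-\kappa^2j)=0$ where $\rho>0$. This follows from
\eqref{star}.

\section{Non-rotating Solutions}\label{sec:radial}

The hypotheses of \cite{SW2} on the pressure are that, for some
$\gamma\in(1,2)$ and $\gamma^*\in(\frac65,2)$,
\begin{equation}\label{p}
\begin{gathered}
p\in C^2(0,\infty),\qquad p'>0,\\
\lim_{s\to0^+}s^{2-\gamma}p''(s)=c_0>0,\qquad
\lim_{s\to\infty}s^{1-\gamma^*}p'(s)=c_1>0.
\end{gathered}
\end{equation}
As in \cite{SW2}, the enthalpy $h$ is understood to be finite, so that
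$p'(0^+)=0$. Then $h'(s)\sim c_0s^{\gamma-2}/(\gamma-1)\to\infty$ as $s\to0^+$,
and $h(s)\to\infty$ as $s\to\infty$. Hence
\begin{equation}\label{f}
f\in C^1(\real),\qquad f'\ge0,\qquad f(t)=0\text{ for }t\le0,\qquad
f(t)>0\text{ for }t>0.
\end{equation}

For $a>0$ let $u(t;a)$ be the solution of $u''+\frac2tu'+4\pi f(u)=0$ with
$u(0)=a$ and $u'(0)=0$. Equivalently,
\begin{equation}\label{volterra}
u(t)=a-4\pi\int_0^t s\Big(1-\frac st\Big)f(u(s))\,ds.
\end{equation}
It exists for all $t\ge0$ and is strictly decreasing. By Gronwall's inequality
it is unique and depends continuously on $a$. Equation \eqref{volterra} is tied
to \eqref{star} by Newton's formula
\begin{equation}\label{newton}
U_\rho(x)-U_\rho(0)=-4\pi\int_0^{|x|}s\Big(1-\frac s{|x|}\Big)\rho(s)\,ds,
\end{equation}
which holds for every radial $\rho\in C_c(\real^3)$.

Let $\cA$ be the set of $a>0$ for which $u(\cdot;a)$ has a zero. For $a\in\cA$
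the density $\varrho_a(x)=f(u(|x|;a))$ has compact support, and we denote its
mass by $M(a)$. {\it The non-rotating star} is $\varrho_{a_0}$ for a given
$a_0\in\cA$, and $M=M(a_0)$. The hypotheses of \cite{SW2} on this star are
\begin{gather}
M'(a_0)\ne0,\label{M1}\\
M(a)\ne M\quad\text{for all }a\in\cA\setminus\{a_0\}.\label{M2}
\end{gather}
For example, let $p(s)=s^\gamma$ with $\frac65<\gamma<2$. It is classical
\cite{Cha} that $\cA=(0,\infty)$, and scaling gives
$M(a)=(a/a_0)^{(3\gamma-4)/(2\gamma-2)}M$. So both hypotheses hold if
$\gamma\ne\frac43$.

We now fix three constants $\sigma$, $\eta$ and $R_0$. Let $\sigma=\pm1$ be the
sign of $M'(a_0)$, and choose $t_0$ with $u(t_0;a_0)<0$. Take $\eta\in(0,a_0)$
so small that $u(t_0;a)<0$, and hence $a\in\cA$, for $|a-a_0|<\eta$, and that
\begin{equation}\label{sign}
\sigma\,(M(a)-M)\,(a-a_0)>0\quad\text{for }0<|a-a_0|<\eta.
\end{equation}
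With $R_0=t_0+f(a_0+\eta)$ we then have
\begin{equation}\label{under}
\varrho_a(x)\le(R_0-|x|)_+\quad\text{for }|a-a_0|<\eta.
\end{equation}

\section{Formulation with an Obstacle}\label{sec:form}

We also write $j=j(r)$ and $j_\infty=\sup j$. The hypotheses of \cite{SW2} on
the rotation are
\begin{equation}\label{omega}
\begin{gathered}
s\,\omega^2(s)\in L^1(0,\infty),\qquad
\omega^2\text{ has unbounded (essential) support},\\
\lim_{r\to\infty}r\,(j_\infty-j(r))=0.
\end{gathered}
\end{equation}
Thus $j$ is continuous and nondecreasing in $r$, $j(0)=0$, and
$j(r)<j_\infty<\infty$ for all $r$.

For $R\ge R_0$ define the obstacle $b_R(x)=(R-|x|)_+$. Let $\cC_R$ be the set of
continuous functions $\rho$ on $\real^3$ that are axisymmetric, even in $x_3$,
{\it nonincreasing in $|x_3|$}, and satisfy $0\le\rho\le b_R$. Then
\[
X_R=\cC_R\times[0,\infty)\times\real
\]
is a closed convex subset of $C_b(\real^3)\times\real^2$, where $C_b$ denotes
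the bounded continuous functions with the supremum norm. For
$z=(\rho,\kappa,a)\in X_R$ put
\[
\alpha=a-U_\rho(0),\qquad u_z=U_\rho+\kappa^2j+\alpha,\qquad
T_R(z)=\min\{f(u_z),\,b_R\}.
\]
Note that $u_z(0)=a$. The solution sets of the true problem and of the obstacle
problem are
\begin{align*}
\cS_R&=\Big\{z\in X_R\ \Big|\ \rho=f(u_z),\ \int\rho\,dx=M\Big\},\\
\cZ_R&=\Big\{z\in X_R\ \Big|\ \rho=T_R(z),\ \int\rho\,dx=M\Big\}.
\end{align*}
Clearly $\cS_R\subset\cZ_R$, and a point $z\in\cZ_R$ lies in $\cS_R$ if
$f(u_z)\le b_R$. By \eqref{volterra}, \eqref{newton} and \eqref{under}, the
point $z_0=(\varrho_{a_0},0,a_0)$ lies in $\cS_R$. Let $\cK_R$ be the connected
component of $\cS_R$ that contains $z_0$.

\section{Basic Properties}\label{sec:basic}

If $g$ is bounded and vanishes outside the ball $B_R=\{|x|<R\}$, then
$U_g\in C^1(\real^3)$ and
\begin{equation}\label{potential}
\|U_g\|_\infty+\|\nabla U_g\|_\infty\le C_R\|g\|_\infty,
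\end{equation}
because $|x|^{-1}$ and $|x|^{-2}$ are locally integrable (see
\cite[Lemma 4.1]{GT}). In particular, $z\mapsto u_z$ is continuous from $X_R$ to
$C_b(\real^3)$.

\begin{lemma}\label{lem:map}
$T_R$ maps $X_R$ continuously into $\cC_R$, and it maps bounded sets to
relatively compact sets.
\end{lemma}

\begin{proof}
Continuity is clear. For $z$ in a bounded set, the functions $u_z$ are uniformly
bounded and equicontinuous by \eqref{potential}. So are the functions $T_R(z)$,
which vanish outside $B_R$, and the Arzel\`a-Ascoli theorem gives compactness.

The symmetries of $T_R(z)$ and the bounds $0\le T_R(z)\le b_R$ are evident. Now
$f$ is nondecreasing, $j$ is independent of $x_3$, and $b_R$ is nonincreasing in
$|x_3|$. So it remains to show that $U_\rho$ is nonincreasing in $x_3\ge0$. Let
$0\le x_3<c$, and write $y^c=(y_1,y_2,2c-y_3)$. Then
\[
U_\rho(x)-U_\rho(x^c)=\int_{y_3<c}\Big(\frac1{|x-y|}-\frac1{|x-y^c|}\Big)
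\big(\rho(y)-\rho(y^c)\big)\,dy\ge0,
\]
since $|x-y|<|x-y^c|$ and $|y_3|<2c-y_3$ when $y_3<c$.
\end{proof}

The next lemma is the reason for requiring monotonicity in $|x_3|$.

\begin{lemma}\label{lem:radial}
If $z=(\rho,0,a)\in X_R$ and $\rho=T_R(z)$, then $\rho$ is radial.
\end{lemma}

\begin{proof}
Here $u=u_z=U_\rho+\alpha$ is $C^1$, so $\rho=\min\{f(u),b_R\}$ is Lipschitz.
Let $D=x_3\pa_1-x_1\pa_3$ be the generator of rotations about the $x_2$-axis,
and put
\[
\phi=-\pa_3\rho,\qquad \psi=D\rho.
\]
Both functions are bounded, compactly supported and odd in $x_3$. Moreover
$\psi$ is odd in $x_1$, and $\phi\ge0$ in the half-space $H=\{x_3>0\}$. For
$x\in H$ define
\[
\cG g(x)=\int_H\Big(\frac1{|x-y|}-\frac1{|x-\bar y|}\Big)g(y)\,dy,
\qquad \bar y=(y_1,y_2,-y_3).
\]
The kernel is positive and symmetric, and $U_g=\cG g$ in $H$ if $g$ is odd in
$x_3$. The map $g\mapsto U_g$ commutes with translations and rotations, so
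$-\pa_3u=\cG\phi$ and $Du=\cG\psi$ in $H$.

Let $q=f'(u)\ge0$ on the open set $\{f(u)<b_R\}$, and $q=0$ elsewhere. On that
set $\rho=f(u)$. On its complement $\rho=b_R$, so $\nabla\rho=\nabla b_R$ almost
everywhere there \cite[Lemma 7.7]{GT}, and $Db_R=0$. Hence
\begin{equation}\label{pair}
\phi\ge q\,\cG\phi,\qquad \psi=q\,\cG\psi\qquad\text{a.e. in }H.
\end{equation}

Suppose that $\psi$ is not zero almost everywhere. Being odd in $x_3$ and in
$x_1$, it takes each sign on a subset of $H$ of positive measure. Therefore
$|\cG\psi|<\cG|\psi|$ at every point of $H$. Also $\phi>0$ on a subset of $H$ of
positive measure, because $\rho\not\equiv0$ has compact support. By \eqref{pair}
and the symmetry of the kernel,
\[
\int_H|\psi|\,\cG\phi=\int_H(q\,\cG\phi)\,|\cG\psi|
\le\int_H\phi\,|\cG\psi|<\int_H\phi\,\cG|\psi|=\int_H|\psi|\,\cG\phi .
\]
All these integrals are finite, so this is absurd. Thus $D\rho=0$. So $\rho$ is
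invariant under rotations about the $x_2$-axis as well as the $x_3$-axis, and
these generate all rotations.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $z=(\rho,0,a)\in X_R$.
\begin{enumerate}[(a)]
\item If $\rho=T_R(z)$ and $|a-a_0|<\eta$, then $\rho=\varrho_a$.
\item If $z\in\cS_R$, then $z=z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\rho$ is radial by Lemma \ref{lem:radial}, so \eqref{newton}
applies.

(a) The function $u_z$ solves \eqref{volterra} with $f(u(s))$ replaced by
$\min\{f(u(s)),b_R(s)\}$. By \eqref{under}, so does $u(\cdot;a)$. This
nonlinearity is locally Lipschitz in $u$, uniformly in $s$. By Gronwall's
inequality the two functions agree, and so $\rho=\varrho_a$.

(b) Now $u_z$ solves \eqref{volterra} itself. We have $a>0$ because $u_z\le a$
and $M>0$. Thus $u_z=u(\cdot;a)$, and $a\in\cA$ because $\rho$ has compact
support. So $\rho=\varrho_a$ and $M(a)=M$, and \eqref{M2} gives $a=a_0$.
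\end{proof}

\section{Global Continuation}\label{sec:global}

We use two classical facts from topology.
\begin{itemize}
\item {\it Schauder's theorem} \cite[Corollary 11.2]{GT}. A continuous map of a
nonempty closed convex subset of a Banach space into itself has a fixed point if
its image is relatively compact.
\item {\it The separation lemma} \cite[Chapter I]{Why}. If $K$ is a connected
component of a compact metric space $Y$, and $V\supset K$ is open in $Y$, then
there is a set $W$, both open and closed in $Y$, with $K\subset W\subset V$.
\end{itemize}

First we show that a bound on the density and its support controls the other
unknowns.

\begin{lemma}\label{lem:bounds}
For each $n\ge R_0$ there is $A>0$ such that every $z\in\cS_n$ satisfies
\begin{equation}\label{three}
\kappa<A,\qquad \|u_z\|_\infty<A,\qquad \sup_{|x|\ge A}u_z(x)<0.
\end{equation}
\end{lemma}

\begin{proof}
All constants below are independent of $z\in\cS_n$. By \eqref{potential},
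$0\le U_\rho\le C$. Since $M>0$, we have $u_z>0$ at some point of $B_n$. At the
point $(s,0,0)$ with $s>n$ we have $\rho=0$, hence $u_z\le0$, while
$U_\rho\ge M/(s+n)$. Therefore
\begin{equation}\label{inout}
\alpha+\kappa^2j(n)\ge-C,\qquad
\alpha+\kappa^2j(s)\le-\frac M{s+n}\quad\text{for all }s>n.
\end{equation}
Fix an $s$ with $j(s)>j(n)$ and subtract. This bounds $\kappa$. Then
\eqref{inout} bounds $\alpha$, and hence $\|u_z\|_\infty$. Next, by
\eqref{inout}, \eqref{omega} and the bound on $\kappa$, we can fix a large $s$
and a $\delta>0$ such that
\begin{equation}\label{gap}
\alpha+\kappa^2j_\infty\le\kappa^2\big(j_\infty-j(s)\big)-\frac M{s+n}
\le-\delta .
\end{equation}
So $u_z(x)\le M/(|x|-n)-\delta\le-\delta/2$ for $|x|\ge n+2M/\delta$.
\end{proof}

\begin{theorem}\label{thm:escape}
For each $n\ge R_0$ there is $R\ge n$ such that $\cK_R\not\subset\cS_n$.
\end{theorem}

\begin{proof}
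Take $A$ from Lemma \ref{lem:bounds} and $R=\max\{n,\,A+f(A)\}$. Suppose that
$\cK_R\subset\cS_n$.

{\it Step 1: isolating $\cK_R$.} Let $\cO$ be the set of $z\in X_R$ that satisfy
\eqref{three}. It is open in $X_R$, it contains $\cK_R$, and it is bounded since
$a=u_z(0)$. For $z\in\overline\cO$ we have $f(u_z)\le f(A)$ in $B_A$ and
$f(u_z)=0$ elsewhere, so $f(u_z)\le b_R$. Hence $Y=\cZ_R\cap\overline\cO$ is
contained in $\cS_R$, and $\cK_R$ is a component of $Y$. By Lemma \ref{lem:map},
$\cZ_R$ is closed and $Y$ is compact.

The separation lemma gives a set $W$, open and closed in $Y$, with
$\cK_R\subset W\subset\cZ_R\cap\cO$. Thus $W$ is compact and open in $\cZ_R$. By
Lemma \ref{lem:unique}(b), its only point with $\kappa=0$ is $z_0$. So $W$ is
disjoint from the closed set
\[
F=(\cZ_R\setminus W)\ \cup\ \{z\in X_R\mid \kappa=0,\ |a-a_0|\ge\eta\}.
\]
Let $d(z)=2\operatorname{dist}(z,W)/\operatorname{dist}(F,W)$. Then $d=0$ on $W$
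and $d\ge2$ on $F$.

{\it Step 2: applying Schauder's theorem.} Define two cutoff functions and a map
on $X_R$ by
\begin{gather*}
\theta=(1-d)_+,\qquad \chi=\min\{1,(2-d)_+\},\\
\Phi(z)=\Big(T_R(z),\ \ \theta(z)\,(\kappa+1),\ \
a_0+\chi(z)\Big[a-a_0-\sigma\Big(\int\rho\,dx-M\Big)\Big]\Big).
\end{gather*}
The cutoffs vanish outside a bounded set, so the last two components of $\Phi$
are bounded in absolute value by some $N$. By Lemma \ref{lem:map}, $\Phi$ maps
$\cC_R\times[0,N]\times[-N,N]$ continuously into itself with relatively compact
image. So it has a fixed point $z=(\rho,\kappa,a)$. At this point
\begin{equation}\label{fixed}
\begin{gathered}
\rho=T_R(z),\qquad \kappa=\theta\,(\kappa+1),\\
(1-\chi)(a-a_0)+\chi\,\sigma\Big(\int\rho\,dx-M\Big)=0.
\end{gathered}
\end{equation}

{\it Step 3: the contradiction.} Suppose that $d(z)<1$. Then $\chi=1$, so
$\int\rho\,dx=M$ and $z\in\cZ_R$. Since $z\notin F$, it follows that $z\in W$.
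Then $\theta=1$ and $\kappa=\kappa+1$, which is impossible.

So $d(z)\ge1$, which gives $\theta=0$ and $\kappa=0$. We claim that
$|a-a_0|<\eta$. If $d(z)<2$, this holds because $z\notin F$. If $d(z)\ge2$, then
$\chi=0$ and $a=a_0$. Lemma \ref{lem:unique}(a) now shows that $\rho=\varrho_a$,
and the last equation in \eqref{fixed} becomes
\[
(1-\chi)(a-a_0)+\chi\,\sigma\,(M(a)-M)=0.
\]
By \eqref{sign} this forces $a=a_0$. Thus $z=z_0\in W$, contrary to $d(z)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cK=\bigcup_{R\ge R_0}\cK_R$, written in the variables
$(\rho,\kappa,\alpha)$. Its elements are solutions, and it contains the
non-rotating star. Suppose that for some $n\ge R_0$ all its densities were at
most $n$ and vanished outside $B_n$. They would then lie below $b_{2n}$. So
$\cK_R\subset\cS_{2n}$ for every $R$, contrary to Theorem \ref{thm:escape}.

Since $\alpha$ depends continuously on $z$, each $\cK_R$ is connected for the
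supremum norm in the variables $(\rho,\kappa,\alpha)$. If $j$ is $C^1$, then by
\eqref{f} and \eqref{potential} the map $z\mapsto\rho=f(u_z)$ is continuous on
$\cS_R$ for the $C^1$ norm, so $\cK_R$ is connected for that norm too. The
densities in $\cK_R$ vanish outside one ball, so it does not matter whether
$C_c$ and $C_c^1$ carry their norm topologies or their inductive limit
topologies. All the sets $\cK_R$ share a point, so their union is connected.
\end{proof}

\section{Prescribed Angular Momentum}\label{sec:mom}

In the second formulation of \cite{SW2}, the function $j$ in \eqref{star} is
replaced by
\[
j_\rho(x)=\int_0^{r(x)}L(m_\rho(s))\,s^{-3}\,ds,\qquad
m_\rho(s)=\int_{r(y)\le s}\rho(y)\,dy.
\]
Here $L\ge0$ is given, $L\in C^{1,\beta}_{loc}([0,\infty))$ for some
$\beta\in(0,1)$, and $L(0)=L'(0)=0$. We also assume $L(M)>0$. This is used
tacitly at the end of the proof of \cite[Theorem 6.1]{SW2}, and the example
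$L\equiv0$ shows that some such condition is needed. The constant called
$\lambda$ there is $\alpha+\kappa^2j_\rho(\infty)$.

\begin{theorem}
With $j_\rho$ in place of $j$, the conclusions of Theorem \ref{thm:main} hold,
with $\cK$ connected in $C_c(\real^3)\times\real\times\real$.
\end{theorem}

\begin{proof}
For $\rho\in\cC_R$ we have $m_\rho(s)\le C_R\min\{s^2,1\}$. So the integrand of
$j_\rho$ is at most a constant times $\min\{s^{2\beta-1},s^{-3}\}$, which is
integrable. Hence the functions $j_\rho$ are uniformly bounded and
equicontinuous, and by dominated convergence $\rho\mapsto j_\rho$ is continuous
from $\cC_R$ to $C_b(\real^3)$. Each $j_\rho$ is a nondecreasing function of $r$
alone that vanishes at $r=0$. Thus $z\mapsto u_z$ is still continuous and Lemma
\ref{lem:map} still holds. Lemmas \ref{lem:radial} and \ref{lem:unique} concern
only $\kappa=0$. For $z\in\cS_n$ and $s\ge n$ we have $m_\rho(s)=M$, so
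\[
j_\rho(s)-j_\rho(n)=\frac{L(M)}2\Big(\frac1{n^2}-\frac1{s^2}\Big),\qquad
j_\rho(\infty)-j_\rho(s)=\frac{L(M)}{2s^2}.
\]
The two choices of $s$ in Lemma \ref{lem:bounds} can therefore be made
independently of $z$. The rest of Section \ref{sec:global} is unchanged.
\end{proof}

\section{Comparison between the Two Proofs}\label{sec:compare}

The proof in \cite{SW2} works in a weighted space, on the open sets
$\cO_N=\{\alpha+\kappa^2j_\infty<-1/N\}$, and then lets $N\to\infty$. It shows
that the operator is Fr\'echet differentiable and that its derivative is
Fredholm. It then shows that the kernel at the non-rotating star is trivial,
using the separate analyses of the radial and non-radial modes in \cite{SW1}.
The global implicit function theorem gives three alternatives, one of which is
excluded by means of \cite{GNN}.

Here Lemma \ref{lem:radial} does the work of both the non-radial kernel analysis
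and the moving planes. The radial kernel analysis is replaced by the sign
condition \eqref{sign}, which is immediate from \eqref{M1}. No operator is
differentiated or inverted. As a result we use less than was assumed. Of
\eqref{p} we need only \eqref{f}, and of \eqref{M1} only that $M(a)-M$ changes
sign at $a_0$. On the other hand, the implicit function theorem also shows that
the solutions near the non-rotating star form a unique curve. That local fact is
not part of Theorem \ref{thm:main}, and our argument does not give it.

Our conclusion applies to the particular set constructed in \cite{SW2}. Indeed,
each of our sets $\cK_R$ is connected in the weighted space used there, and by
\eqref{gap} it lies in $\cO_N$ for large $N$. So our $\cK$ is contained in
theirs.

Lastly, the account in \cite{Wu} adds that for power laws with $\gamma>\frac43$
the supports must be unbounded. This holds for our $\cK$ whenever
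$\gamma^*>\frac43$. Let $z\in\cK$ and $\mu=\max\rho$. By \eqref{gap},
$h(\mu)=\max u_z\le\max U_\rho$. Splitting the integral for $U_\rho$ at distance
$\mu^{-1/3}$ gives $h(\mu)\le(2\pi+M)\mu^{1/3}$. Since $h(\mu)$ grows like
$\mu^{\gamma^*-1}$, the densities in $\cK$ are bounded, and so the supports are
not.

\end{document}
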